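\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\begin{document}

\title[The sum-product conjecture for polynomials]{The Sum-Product Conjecture for Polynomials with Logarithmically Many Factors}
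\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $n$ polynomials over a fixed finite field, each with $O(\log n)$ distinct irreducible factors. We prove the Erd\H os--Szemer\'edi conjecture for such sets: for every $k\ge2$,
\[ \max\{|kA|,\,|A^{(k)}|\}\ge n^{k-o(1)}. \]
In characteristic $2$ we deduce that the optimal coefficient in the entropic sum-product phenomenon, for the corresponding nonzero random polynomials, is $\frac74$. The construction of Bloom, Sawin, Schildkraut, and Zhelezov shows that the conjecture is false under the same hypothesis if the function field is allowed to vary. We prove that their mechanism is the only one: every such counterexample forces a subfield with $\gg\log n$ places of bounded degree. The proof extracts a multiplicatively structured set with small linear span, uses Frobenius to realize its relations on a variety of small degree, and applies the Hodge index theorem.
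\end{abstract}

\maketitle

\section{Introduction}
For a finite subset $A$ of a ring, let $kA$ and $A^{(k)}$ be the sets of sums and of products of $k$ elements of $A$. Erd\H os and Szemer\'edi \cite{ES} conjectured that every finite $A\subset\Z$ satisfies
\begin{equation}\label{eq:ES}
 \max\{|kA|,\,|A^{(k)}|\}\ge|A|^{k-o(1)}
\end{equation}
for each fixed $k\ge2$. For $k=2$ the known exponent is a little above Solymosi's $\frac43$ \cite{Sol,Cushman,ZWZ}. For large $k$, P\'alv\"olgyi and Zhelezov \cite{PZ}, improving on Bourgain and Chang \cite{BC}, obtained an exponent of order $\log k/\log\log k$. For the function field analog $\F_q[t]$ of the integers, Bloom and Jones \cite{BJ} proved the exponent $\frac65$ when $k=2$.

Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ} recently disproved \eqref{eq:ES} over $\R$ and over $\F_q((t))$. Their sets come from global fields that grow with $|A|$, so the conjecture survives for $\Z$ and $\F_q[t]$, but a proof now has to distinguish a fixed global field from a varying one. Lemley and Chew \cite{LC} have studied constructions of the same shape inside a fixed field.

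More is known about integers with few prime factors. Hanson, Rudnev, Shkredov, and Zhelezov \cite{HRSZ} proved the exponent $\frac53$ when each element has at most $(\log|A|)^{1-\eps}$ of them, and Agrawal, Bloom, and Petridis \cite{ABP} proved $\frac{12}7$ when each has boundedly many. The range of $\asymp\log|A|$ prime factors is different in kind. It contains the original near-extremal example of \cite{ES}, and it is where the counterexamples begin. Our main theorem establishes the conjectured exponent in this range for polynomials.

Logarithms are to base $2$. For a nonzero element $f$ of a global function field, $\omega(f)$ is the number of places at which $f$ has a zero or a pole.

\begin{theorem}[Sum-product conjecture]\label{thm:main}
Fix a prime power $q$, an integer $k\ge2$, and $K\ge1$. If $A\subset\F_q(t)^\times$ is finite and $\omega(a)\le K\log|A|$ for all $a\in A$, then
\[ \max\{|kA|,\,|A^{(k)}|\}\ge|A|^{k-o(1)}, \]
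where $o(1)\to0$ as $|A|\to\infty$.
\end{theorem}

A polynomial of degree $D\ge2$ has $O_q(D/\log D)$ distinct irreducible factors, so this covers every set of polynomials of degree $O(\log|A|\log\log|A|)$. The theorem itself places no restriction on degrees, on multiplicities, or on the total number of irreducibles that occur.

Goh \cite{Goh} asked for an entropic form of the sum-product phenomenon. Following work of Gavalakis, Goh, and Kontoyiannis \cite{GGK}, Li \cite{Li} proved that $\max\{H(X+X'),H(XX')\}\ge(\frac87-o(1))H(X)$ for i.i.d.\ discrete real random variables. An atom at zero keeps the coefficient from exceeding $\frac43$ \cite{LGK}. Without that atom, we can determine the coefficient in our setting.

\begin{theorem}[Entropic sum-product phenomenon]\label{thm:entropic}
Fix $K\ge1$ and a power $q$ of $2$. Let $X,X'$ be i.i.d.\ and finitely supported in $\F_q(t)^\times$, with $\omega(X)\le KH(X)$ almost surely. Then, as $H(X)\to\infty$,
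\[ \max\{H(X+X'),\,H(XX')\}\ge\Bigl(\frac74-o(1)\Bigr)H(X). \]
The coefficient $\frac74$ is optimal.
\end{theorem}

Both results follow from an inverse theorem that is uniform over all global function fields.

\begin{theorem}[Inverse theorem]\label{thm:inverse}
For all $q$ and $K\ge1$ there is $C$ such that the following holds for $N\ge C$. Let $F$ be a global function field with constant field $\F_q$. Let $A,D\subset F^\times$ and $B\subset F$ be nonempty sets of size at most $2^{KN}$, with $\omega\le KN$ on $A\cup D$. Let $X,Z$ be independent and uniform on $A,D$, and suppose that
\[ |A+B|\le2^{-N/K}|A||B|\qquad\text{and}\qquad H(XZ)\le H(X)+H(Z)-N/K. \]
Then some subfield $\F_q\subsetneq F_0\subseteq F$ has at least $N/C$ places of degree at most $C$, and contains a nonconstant function of degree at most $CN$.
\end{theorem}

\begin{remark}\label{rmk:sharp}
The conclusion really occurs, by the construction of \cite{BSSZ}. Suppose that $F$ has rational places $P_1,\dots,P_N$ and genus $O(N)$, so that its class number is $2^{O(N)}$. Let $A=D$ consist of the functions with divisor $\sum x_iP_i$, where $|x_i|\le Y$. The pigeonhole principle gives $|A|\ge Y^N2^{-O(N)}$, while $|AD|\le q(4Y+1)^N$. If $B$ is the Riemann--Roch space of $Y\sum P_i$, then $A+B=B$. All the hypotheses therefore hold for suitably large constants $Y$ and $K$. In particular, no argument that works uniformly in $F$ can prove Theorem~\ref{thm:main}.
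\end{remark}

We do not remove the hypothesis on $\omega$, and we prove nothing new about $\Z$. Section~\ref{sec:open} explains what is missing.

The main geometric steps are the next two theorems. In both, $\kk$ is an algebraically closed field. For subspaces $U,V$ of a field, $UV$ is the span of all products, and $V^s$ is defined accordingly.

\begin{theorem}[Extension to a variety of small degree]\label{thm:extend}
Suppose that $\kk$ has characteristic $p>0$. Let $V\ni1$ be a $d$-dimensional $\kk$-subspace of a field, with $\dim V^2\le Kd$, and let $Y_0\subseteq\P(V^*)$ be the variety with homogeneous coordinate ring $\bigoplus_sV^s$. For every $s_1$ there is an integral variety $Y_0\subseteq Y\subseteq\P(V^*)$ with
\[ \dim Y\le C,\qquad\deg Y\le Cd,\qquad C=C(p,K,s_1), \]
such that every form of degree at most $s_1$ vanishing on $Y_0$ also vanishes on $Y$.
\end{theorem}

A finite set $G$ of nonzero rational functions on a surface defines a rational map to projective space. Let $L_G$ be the pullback of the hyperplane class to a model on which this map is a morphism.

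\begin{theorem}[Multiplicative structure on a surface]\label{thm:surface}
For every $K\ge1$ there is $s_1$ such that the following holds for every $K'\ge1$ and all $N\ge N_0(K,K')$. Let $G$ be a set of pairwise nonproportional nonzero rational functions on a surface over $\kk$. Suppose that $|G|\ge2^{N/K}$, that $L_G^2\le K'N$, and that
\[ |G^{(s)}|\le s^{KN}\quad(2\le s\le s_1),\qquad \dim\Span G'\ge\tfrac1K\log|G'|\quad(\emptyset\ne G'\subseteq G). \]
Then some $G'\subseteq G$ with $|G'|\ge2^{N/8K}$ maps the surface onto a curve.
\end{theorem}

\subsection{Proof summary and section overview}
We first pass to an extremal subconfiguration, a device familiar from Petridis's proof of Pl\"unnecke's inequality \cite{Petridis}. At any one place, variation in the valuation then lets us pass information back and forth between sums and products, gaining precision at each pass. The outcome is a set $G$ of $2^{\Omega(N)}$ functions that mostly have only boundedly many principal parts at each place. Hence $G^{(2)}$ spans a space of dimension $O(N)$.

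The curve defined by $G$ may have enormous degree. Theorem~\ref{thm:extend} replaces it by a variety of degree $O(N)$ carrying the same relations. This is a statement in the spirit of Castelnuovo theory \cite{EH} and of Freiman-type problems in function fields \cite{BCZ}. We prove it with Cartier operators and the length computation from Kunz's theorem \cite{Kunz}.

Theorem~\ref{thm:surface} then forces a large part of $G$ to come from a curve of degree $O(N)$, which must have many places of small degree. The intersection form was used to control reducible members of a pencil by Libgober and Yuzvinsky \cite{LY}. Our argument was also guided by the theorem of Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ} that connected graphs of bounded degree have sublinear second eigenvalue multiplicity, although we do not use that theorem.

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:span} constructs $G$. Sections~\ref{sec:extend} and~\ref{sec:surface} prove Theorems~\ref{thm:extend} and~\ref{thm:surface}. Section~\ref{sec:main} proves the main results, and Section~\ref{sec:open} lists open problems.

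\section{Preliminaries}\label{sec:prelim}
\subsection{Entropy}
We use the standard properties of entropy \cite{CT} freely. The binary entropy function satisfies $h(x)\le2\sqrt{x(1-x)}$.

Let $X$ be finitely supported in a Euclidean space, and let $\Theta$ be $X$ plus an independent Gaussian of covariance $\rho^2I$. Then, for every linear form $\phi$,
\begin{equation}\label{eq:gauss}
 I(X;\Theta)\le\frac{\log e}{2\rho^2}\,\E|X|^2,\qquad \E\operatorname{Var}(\phi(X)\mid\Theta)\le\rho^2|\phi|^2.
\end{equation}
The first bound compares the conditional law of $\Theta$ with the centered Gaussian, and the second uses $\phi(\Theta)$ as an estimator. This way of reducing correlations at a small entropy cost is due to Eldan \cite{Eldan}; see also \cite{EM}.

The next lemma says that rarely used coordinates can be recovered from a sum.

\begin{lemma}\label{lem:popular}
Let $X,Z$ be independent finitely supported random integer vectors. Suppose that each has entropy at most $M$ and always has at most $M$ nonzero coordinates. For $0<\eta<1$, let $S$ be the set of indices $i$ with $\P(X_i\ne0)\ge\eta$ or $\P(Z_i\ne0)\ge\eta$. Then $|S|\le2M/\eta$ and
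\[ H\bigl((X_i)_{i\notin S}\mid X+Z\bigr)\le\Bigl(\eta+8\eta^{1/4}+\frac8{\log(1/\eta)}\Bigr)M. \]
\end{lemma}
\begin{proof}
The bound on $|S|$ is clear. Discard the coordinates in $S$ and order the others. By the chain rule, the entropy in question is at most $\sum_iH(X_i\mid X_i+Z_i,X_{<i},Z_{<i})$.

Fix $i$ and condition on $X_{<i},Z_{<i}$, which leaves $X_i,Z_i$ independent. Let $\alpha,\beta$ be their probabilities of being nonzero and $h_X,h_Z$ their entropies. Revealing whether both are nonzero costs $h(\alpha\beta)\le2\sqrt{\alpha\beta}$. The case that both are nonzero then contributes at most $\beta h_X$. Otherwise it remains only to say which one is nonzero, and this contributes at most $2\sqrt{\alpha\beta}$. The $i$th term is therefore at most $\E[\beta h_X+4\sqrt{\alpha\beta}]$.

Put $\gamma=\sqrt\eta$. If $\alpha\le\gamma$, then $\alpha\le h_X/\log(1/\gamma)$, and likewise for $\beta$. Hence
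\[ \sqrt{\alpha\beta}\le\frac{h_X+h_Z}{2\log(1/\gamma)}+\alpha\sqrt{\beta/\gamma}+\beta\sqrt{\alpha/\gamma}. \]
The pair $(\alpha,h_X)$ is independent of $(\beta,h_Z)$, and $\E\alpha,\E\beta\le\eta$. Each of $\E\alpha,\E\beta,\E h_X,\E h_Z$ sums over $i$ to at most $M$. Summing gives the result.
\end{proof}

\subsection{Linear systems on surfaces}
We work on a smooth projective model of a surface over $\kk$, blown up so that all the maps under discussion are morphisms. For an irreducible curve $E$ and a finite set $G$ of nonzero rational functions, put
\[ \mu_G(E)=\min_{g\in G}v_E(g),\qquad G_E=\{g\in G:v_E(g)=\mu_G(E)\}. \]
Then $L_G=-\sum_E\mu_G(E)E$ is base-point free, hence nef. Further blow-ups preserve the intersection numbers below, and their exceptional curves meet $L_G$ trivially.

\begin{lemma}\label{lem:surf}
Let $G,G'$ be finite nonempty sets of nonzero rational functions.
\begin{enumerate}
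\item[(S1)] For every $g\ne0$, $L_G\cdot L_{G'}=\sum_E(L_G\cdot E)\bigl(v_E(g)-\mu_{G'}(E)\bigr)$.
\item[(S2)] If $g,g'\in G_E$, then $(g/g')|_E$ has degree at most $L_G\cdot E$. If all these restrictions are constant, then $L_G\cdot E=0$.
\item[(S3)] The image of the map defined by $G$ is a surface exactly when $L_G^2>0$. In that case $L_G^2\ge\dim\Span G-2$ and $L_G^2L_{G'}^2\le(L_G\cdot L_{G'})^2$. Moreover, a function $f$ is then constant if $v_E(f)=0$ whenever $L_G\cdot E>0$.
\item[(S4)] Let $G'\subseteq G$. If $\mu_{G'}(E)=\mu_G(E)$, then $L_{G'}\cdot E\le L_G\cdot E$. The sum of $L_{G'}\cdot E$ over all other curves is at most $L_G^2-L_{G'}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(S1) is invariance under linear equivalence, and (S2) follows by restricting the linear system to the normalization of $E$. The inequalities in (S3) are the minimal degree bound for a nondegenerate surface and the Hodge index theorem \cite[Theorem V.1.9]{Hartshorne}. For $f$ as in (S3), (S1) gives $L_G\cdot L_{\{1,f\}}=0$. The index theorem then makes the nef class $L_{\{1,f\}}$ numerically trivial, so $f$ is constant.

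For (S4), the divisor $\Delta=L_G-L_{G'}$ is effective, with support the curves on which the minimum increases. Any other curve has $\Delta\cdot E\ge0$, and $L_G^2-L_{G'}^2=(L_G+L_{G'})\cdot\Delta\ge L_{G'}\cdot\Delta$.
\end{proof}

\section{From sums and products to a small linear span}\label{sec:span}
In this section constants depend only on $K$, and $N$ is large.

\begin{proposition}\label{prop:span}
Under the hypotheses of Theorem~\ref{thm:inverse}, there are a set $S$ of $O(N)$ places and a set $G\subset F^\times$ containing $1$ such that:
\begin{enumerate}
\item[(i)] $|G|\ge2^{N/16K}$;
\item[(ii)] each $v\in S$ takes $O(1)$ values on $G$, and every other valuation vanishes on $G$;
\item[(iii)] $\dim_{\F_q}\Span G^{(2)}=O(N)$.
\end{enumerate}
\end{proposition}

\subsection{An extremal configuration}
Lemma~\ref{lem:popular}, applied to valuation vectors, gives a set $S$ of $O(N)$ places with $H((v(Z))_{v\notin S}\mid XZ)\le N/2K$. Define the \emph{point} of $(x,z)\in A\times D$ to be
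\[ \pi(x,z)=\bigl(xz,\ (v(z))_{v\notin S}\bigr). \]
Define the \emph{line} of $(x,z,b)\in A\times D\times B$ to be $(z,x+b)$. For nonempty $\cE\subseteq A\times D$ and $B'\subseteq B$, let $\lambda(\cE,B')$ be the set of lines of $\cE\times B'$, and put
\[ m(\cE,B')=\min\Bigl\{\frac{|\cE|}{|\pi(\cE)|},\ \frac{|\cE||B'|}{|\lambda(\cE,B')|}\Bigr\}. \]

We have $H(X,Z\mid\pi(X,Z))\ge N/2K$, and no fiber of $\pi$ has more than $2^{KN}$ elements. So the fibers of size at least $2^{N/4K}$ cover a proportion at least $1/4K^2$ of $A\times D$. There are at most $|D||A+B|$ lines, so the union $\cE^*$ of these fibers has $m(\cE^*,B)\ge2^{N/4K}$.

Set $\delta=1/24K^2$, and choose $(\cE,B')$ to maximize
\[ m(\cE,B')\big/\bigl(|\pi(\cE)||B'|\bigr)^{\delta}. \]
The denominator lies between $1$ and $2^{N/8K}$. Renaming $B'$ as $B$, we obtain
\begin{equation}\label{eq:m}
 |B|\ge m(\cE,B)\ge2^{N/8K}.
\end{equation}
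Call a subset of $\cE$ or of $B$ \emph{$\kappa$-dense} if it contains a proportion at least $\kappa$ of that set. We always take $\kappa\le\frac12$.

\begin{lemma}\label{lem:sep}
Let $\cE'\subseteq\cE$ and $B'\subseteq B$ be $\kappa$-dense.
\begin{enumerate}
\item[(a)] Suppose that a function $f$ on $\cE'$ is determined by the point, and that on $\cE'\times B'$ it is determined by the line. Then $f$ is constant on a $\kappa^{O(1)}$-dense subset of $\cE'$.
\item[(b)] Suppose that a function $f$ on $B'$ is determined by the line on $\cE'\times B'$. Then $f$ is constant on a $\kappa^{O(1)}$-dense subset of $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Distinct fibers of $f$ have disjoint sets of points and disjoint sets of lines. So some fiber $\cE''$, of density $\theta$ in $\cE$, satisfies
\[ \frac{|\pi(\cE'')|}{|\pi(\cE)|}+\frac{|\lambda(\cE'',B')|}{|\lambda(\cE,B)|}\le\frac{2\theta}\kappa. \]
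Then $m(\cE'',B')\ge\frac12\kappa^2m(\cE,B)$, and maximality gives $(2\theta/\kappa)^\delta\ge\frac12\kappa^2$.

(b) Some fiber $B''$, of density $\theta$ in $B$, has $|\lambda(\cE',B'')|\le(\theta/\kappa)|\lambda(\cE,B)|$. Then $m(\cE',B'')\ge\kappa^2m(\cE,B)$, and maximality gives $\theta^\delta\ge\kappa^2$.
\end{proof}

\subsection{A single place}
Fix a place $v$, and write $\m^j=\{f\in F:v(f)\ge j\}$ for $j\in\Z$. For $j\ge1$, the \emph{$j$-jet} of $z\ne0$ is its class in $F^\times/(1+\m^j)$.

A \emph{$\kappa$-gap of width $\sigma\ge1$} consists of an integer $a$, two $\kappa$-dense sets $\cE_0,\cE_1\subseteq\cE$, and a point-preserving bijection between them, such that $v(z)\le a$ on $\cE_0$ and $v(z)\ge a+\sigma$ on $\cE_1$.

Gaps arise as follows. Let $(X,Z)$ and $(X',Z')$ be uniform on $\cE'\subseteq\cE$, with the same point and conditionally independent given it. We call this a \emph{random pair in $\cE'$}. Then
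\begin{equation}\label{eq:gap}
 \P\bigl(v(Z)\le a,\ v(Z')\ge a+\sigma\bigr)\ge\theta\quad\Longrightarrow\quad\text{there is a }\frac{\theta|\cE'|}{|\cE|}\text{-gap of width }\sigma.
\end{equation}
Indeed, suppose that a point has $n$ preimages in $\cE'$, of which $n_0$ are low and $n_1$ are high. We can match $\min\{n_0,n_1\}\ge n_0n_1/n$ of the low ones with high ones.

\begin{lemma}\label{lem:jet}
Suppose that there is a $\kappa$-gap of width $\sigma$. Let $\cE'$ be $\kappa$-dense, with $a'\le v(z)\le a'+\sigma$ on $\cE'$. Then the $4\sigma$-jet of $z$ is constant on a $\kappa^{O(1)}$-dense subset of $\cE'$.
\end{lemma}
\begin{proof}
We first show how to gain precision. Let $\theta\le\kappa$, and suppose that a $\theta$-dense set $B'$ lies in one class modulo $\m^j$. We claim that
\begin{equation}\label{eq:gain}
 \text{every $\theta$-dense subset of $B$ has a $\theta^{O(1)}$-dense subset in one class modulo $\m^{j+\sigma}$.}
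\end{equation}
Since $xz=z(x+b)-zb$, the line determines $xz$ modulo $\m^{j+a+\sigma}$ on $\cE_1\times B'$. So does the point. By Lemma~\ref{lem:sep}(a), $xz\equiv y_0\pmod{\m^{j+a+\sigma}}$ on a $\theta^{O(1)}$-dense subset of $\cE_1$. The same congruence holds on the matched subset $\cE_0'\subseteq\cE_0$, and there it gives $x\equiv y_0/z\pmod{\m^{j+\sigma}}$. On $\cE_0'\times B$ the line therefore determines $b$ modulo $\m^{j+\sigma}$. Lemma~\ref{lem:sep}(b) now proves \eqref{eq:gain}.

Choose a constant $C_1\ge1$ so that Lemma~\ref{lem:sep}(b), applied to $\kappa/4$-dense sets, produces a $\kappa^{C_1}$-dense set. If $\kappa^{C_1}|B|\le1$, then by \eqref{eq:m} a single element of $\cE$ is $\kappa^{O(1)}$-dense, and we are done. Otherwise there is a largest $j$ for which some class modulo $\m^j$ is $\kappa^{C_1}$-dense in $B$.

Apply \eqref{eq:gain} five times, and then remove dense classes greedily. This gives a $\frac12$-dense set $B''$ covered by $J=\kappa^{-O(1)}$ classes modulo $\m^{j+5\sigma}$. If $b$ is restricted to one $\kappa^{O(1)}$-dense class, then on $\cE'$ the line determines $xz$ modulo $\m^{j+a'+5\sigma}$. Using Lemma~\ref{lem:sep}(a) greedily, and enlarging $J$, we find a $\kappa/2$-dense set $\cE''\subseteq\cE'$ on which $xz$ takes at most $J$ values modulo $\m^{j+a'+5\sigma}$.

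Suppose that $(x,z,b)$ and $(x',z,b')$ in $\cE''\times B''$ have the same line, and that $v(b-b')\le j$. Then
\[ z=\frac{xz-x'z}{b'-b}, \]
and the numerator has valuation at most $j+a'+\sigma$. So the four classes of $xz,x'z,b,b'$ determine the $4\sigma$-jet of $z$. At most $J^4$ jets arise in this way.

If these jets account for half of $\cE''$, one of them proves the lemma. If not, delete the elements having these jets. A $\kappa/4$-dense set remains, and on its product with $B''$ the line determines $b$ modulo $\m^{j+1}$. By Lemma~\ref{lem:sep}(b), this contradicts the choice of $j$.
\end{proof}

\begin{lemma}\label{lem:val}
Every $\kappa$-dense set $\cE'\subseteq\cE$ has a $\kappa^{O(1)}$-dense subset on which $v(z)$ is constant.
\end{lemma}
\begin{proof}
Let $T=\lceil\kappa^{-C_2}\rceil$, with $C_2$ a large constant. We may assume that no value of $v(z)$ occupies a proportion $1/T$ of $\cE'$. Divide $\Z$ into at most $T$ consecutive intervals, each occupying a proportion between $1/T$ and $3/T$. Let $i(z)$ be the index of the interval containing $v(z)$, and take a random pair in $\cE'$.

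Suppose that $|i(Z)-i(Z')|\le1$ with probability at least $\frac12$. Then we can assign an index to each point so that $i(z)$ is within $1$ of it on half of $\cE'$. On a sixth of $\cE'$ the difference is constant. There $i(z)$ is determined both by the point and by the line. Lemma~\ref{lem:sep}(a) gives $3/T\ge\kappa^{O(1)}$, with an exponent independent of $C_2$. This is false for large $C_2$.

By symmetry, some pair of indices $i\le i'-2$ therefore occurs with probability at least $1/2T^2$. By \eqref{eq:gap}, there is a $\kappa^{O(1)}$-gap whose width is at least the length of interval $i+1$. Apply Lemma~\ref{lem:jet} to the part of $\cE'$ in that interval. A jet determines the valuation, so this proves the lemma.
\end{proof}

\subsection{Assembling the places}
\begin{proof}[Proof of Proposition~\ref{prop:span}]
Take a random pair $(X,Z),(X',Z')$ in $\cE$, and let $\eta$ be a small constant. Fix $v\in S$.

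By Lemma~\ref{lem:val}, for every $\kappa\le\frac12$, the values of $v(Z)$ with probability less than $\kappa^{O(1)}$ have total probability at most $\kappa$. Let $\iota_v$ be minus the logarithm of the probability of the observed value of $v(Z)$. It has exponential tails, so $\E\iota_v^2=O(1)$.

It also follows that, with probability at least $1-\eta$, the pair $(v(Z),v(Z'))$ takes a value of probability at least $\eta^{C_3}$, for a suitable constant $C_3$. Call such values \emph{common}. Let $\sigma_v$ be the largest difference between the two entries of a common value.

If $\sigma_v>0$, then \eqref{eq:gap} gives an $\eta^{O(1)}$-gap of width $\sigma_v$. Apply Lemma~\ref{lem:val} and then Lemma~\ref{lem:jet}, removing dense classes greedily. We obtain a list of $J=\eta^{-O(1)}$ jets that contains the $4\sigma_v$-jet of $Z$ with probability at least $1-\eta$.

Call $v$ \emph{exceptional} if $(v(Z),v(Z'))$ is not common, or if $\sigma_v>0$ and the jet of $Z$ is not in the list. Let $\Omega$ record the exceptional places together with the values of $v(Z)$ at them. By Gibbs' inequality and Cauchy--Schwarz,
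\[ H(\Omega)\le\sum_{v\in S}\Bigl(h(2\eta)+\E\bigl[\iota_v1_{v\text{ exceptional}}\bigr]\Bigr)=O(\sqrt\eta\,N). \]
On the other hand, \eqref{eq:m} gives $H(Z\mid X',Z')=H(X,Z\mid\pi(X,Z))\ge N/8K$. For small $\eta$, some value of $(X',Z',\Omega)$ therefore leaves $Z$ with a conditional support $G_0$ of size at least $2^{N/16K}$. Put $G=G_0/z_0$ for some $z_0\in G_0$.

A valuation vanishes on $G$ if it is outside $S$, is exceptional, or has $\sigma_v=0$. At each remaining place, $|v(g)|\le2\sigma_v$ on $G$, and $G$ has at most $J$ different $4\sigma_v$-jets. This proves (i) and (ii).

At such a place, a product of two elements of $G$ has a pole of order at most $4\sigma_v$. Its class modulo $\m^0$ thus takes at most $J^2$ values. A function without poles is constant, so $\dim\Span G^{(2)}\le1+J^2|S|$.
\end{proof}

\section{Extending the variety}\label{sec:extend}
We now prove Theorem~\ref{thm:extend}. Let $\mathbb L$ be the ambient field. Constants depend only on $p,K,s_1$.

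\subsection{Generic elements}
The following observation about matrices of maximal rank goes back to Flanders \cite{Flanders}.

\begin{lemma}\label{lem:generic}
Let $U,W\subset\mathbb L$ be finite-dimensional subspaces. The tuples $(w_1,\dots,w_r)$ from $W$ that maximize $\dim\sum_jw_jU$ form a dense open set. For such a tuple, if $\sum_jw_ju_j=0$ with $u_j\in U$, then $u_iW\subseteq\sum_jw_jU$ for every $i$.
\end{lemma}
\begin{proof}
Maximal rank is an open condition. Suppose that $u_iw\notin\sum_jw_jU$ for some $w\in W$, and replace $w_i$ by $w_i+\tau w$ with $\tau\in\kk^\times$. The new sum contains $u_iw$. It also contains perturbations of a basis of the old sum. For general $\tau$ these elements are independent, contradicting maximality.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a list $x_1,\dots,x_m\in V$, with $m=O(1)$, that contains $1$ and an element $b\ne0$, such that $bV^2\subseteq\sum_{i,j}x_ix_jV$.
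\end{lemma}
\begin{proof}
Take general $y_1,y_2,\ldots\in V$. Since $\dim V^2\le Kd$, there is $r\le2K+1$ for which adding $y_rV$ to $\sum_{i<r}y_iV$ increases the dimension by at most $d/2$. The space $V'=\{u\in V:y_ru\in\sum_{i<r}y_iV\}$ has dimension at least $d/2$. Lemma~\ref{lem:generic} gives $V'V\subseteq\sum_{i\le r}y_iV$.

Next take $\lfloor2K\rfloor+1$ general elements $w_j\in V$. By counting dimensions, there is a nontrivial relation $\sum w_ju_j=0$ with $u_j\in V'$. Let $b$ be a nonzero $u_j$. Lemma~\ref{lem:generic} gives $bV\subseteq\sum w_jV'$, so $bV^2\subseteq\sum w_jy_iV$.
\end{proof}

Let $R$ be the polynomial ring over $\kk$ with one variable for each $x_i$. We also write $b$ for the variable corresponding to $b$. Put
\[ \cP=R\otimes_\kk V,\qquad \cP_s=R_{\le s}\otimes_\kk V, \]
and let $\ev:\cP\to\mathbb L$ be evaluation. Write $U_s=\ev(\cP_s)$ and $\cK_s=\cP_s\cap\ker\ev$. Then $\dim\cP_s\le(s+1)^md$ and $bU_sU_{s'}\subseteq U_{s+s'+2}$.

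Set $c=(p-1)m$. Call $z_1,\dots,z_\nu\in U_c$ \emph{$s$-independent} if $\sum z_iu_i^p=0$ with $u_i\in U_s$ forces every $u_i=0$. Since $\kk$ is perfect, $U_s^{[p]}=\{u^p:u\in U_s\}$ is a subspace of the same dimension as $U_s$.

\begin{lemma}\label{lem:basis}
There are $c',\nu=O(1)$, a nonzero $\beta\in U_{c'}$, and $z_1,\dots,z_\nu\in U_c$ that are $\sigma$-independent for $\sigma=3s_1+p(c'+c+4)$, such that
\begin{equation}\label{eq:basis}
 \beta^pU_c\subseteq\sum_{i\le\nu}z_iU_{c'}^{[p]}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu(s)$ be the greatest length of an $s$-independent tuple. It is nonincreasing in $s$, and $\nu(0)d\le\dim U_{c+2p}=O(d)$. So there is $s=O(1)$ such that, with $c'=2s+2$ and $\sigma$ as stated, $\nu(s)=\nu(\sigma)=:\nu$.

Take general $z_1,\dots,z_{\nu+1}\in U_c$. The first $\nu$ are $\sigma$-independent, and there is a relation $\sum_{i\le\nu+1}z_iu_i^p=0$ with $u_i\in U_s$ and $u:=u_{\nu+1}\ne0$. Lemma~\ref{lem:generic} gives $u^pU_c\subseteq\sum_{i\le\nu+1}z_iU_s^{[p]}$. Multiply by $(bu)^p$ and eliminate $z_{\nu+1}u^p$ using the relation. This proves \eqref{eq:basis} with $\beta=bu^2$.
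\end{proof}

\subsection{The ring of bounded relations}
Choose a symmetric bilinear map $*:V\times V\to\cP_2$ with $\ev(v*w)=bvw$, and extend it $R$-bilinearly to $\cP$. It is associative modulo $R\cK_4$. The submodule
\[ \cJ=R\cK_\sigma+\cP*\cK_\sigma \]
therefore satisfies $\cP*\cJ\subseteq\cJ$. Also $R\cK_\sigma\subseteq\cJ\subseteq R\cK_{\sigma+2}$.

It follows that $\cA=(\cP/\cJ)[1/b]$, with product $(e*e')/b$, is a commutative ring with identity $1\otimes1$. It is finite over $R[1/b]$ and is generated by $V$ and $1/b$. Evaluation is a ring homomorphism $\cA\to\mathbb L$. By construction,
\begin{equation}\label{eq:transfer}
 \text{an element of $b^{-j}\cP_\sigma$ that vanishes in $\mathbb L$ also vanishes in $\cA$.}
\end{equation}
A product of $r$ elements, lying in $\cP_{t_1},\dots,\cP_{t_r}$, belongs to $b^{1-r}\cP_{t_1+\dots+t_r+2r-2}$. In particular, \eqref{eq:transfer} applies to all polynomial relations of degree at most $s_1$ among elements of $V$. We lift the $z_i$ to $\cP_c$ and $\beta$ to $\cP_{c'}$.

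\begin{lemma}\label{lem:cartier}
There are maps $\Lambda_1,\dots,\Lambda_\nu:\cA\to\cA$, additive and with $\Lambda_i(\cP_s)\subseteq\cP_{\lfloor s/p\rfloor+c'}$, such that for all $e\in\cA$,
\begin{equation}\label{eq:cartier}
 \beta^pe=\sum_iz_i\Lambda_i(e)^p\qquad\text{and}\qquad\Lambda_j(z_ie^p)=\delta_{ij}\,\beta e.
\end{equation}
\end{lemma}
\begin{proof}
Over the subring of $p$th powers in $R$, the module $\cP$ is free. A basis consists of the elements $x^\alpha\otimes v$, where every exponent in $\alpha$ is less than $p$ and $v$ runs through a basis of $V$. These elements lie in $\cP_c$. Use \eqref{eq:basis} to choose their images under $\Lambda_i$ in $\cP_{c'}$ so that the first identity holds in $\mathbb L$. Extend additively by the rule $\Lambda_i(f^pe)=f\Lambda_i(e)$ for $f\in R$. The degree bound holds, and the first identity holds in $\mathbb L$ for all $e\in\cP$.

Let $e\in x^\alpha\cK_{\sigma+2}$ with $\alpha$ as above. Since $(\sigma+2+c)/p+c'\le\sigma$, every $\Lambda_i(e)$ lies in $\cP_\sigma$. By $\sigma$-independence, every $\Lambda_i(e)$ then lies in $\cK_\sigma$. Hence
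\[ \Lambda_i(\cJ)\subseteq\Lambda_i(R\cK_{\sigma+2})\subseteq R\cK_\sigma\subseteq\cJ. \]
So $\Lambda_i$ descends to $\cP/\cJ$, and it extends to $\cA$ by $\Lambda_i(e/b^{pj})=\Lambda_i(e)/b^j$.

It suffices to check the first identity in $\cA$ on the basis elements. There both sides lie in $b^{-p}\cP_{pc'+c+2p}$, so \eqref{eq:transfer} applies.

Both sides of the second identity are $R[1/b]$-linear in $e$, so we may take $e\in V$. Write $z_ie^p=e'/b^p$ with $e'\in\cP_{c+2p}$. In $\mathbb L$ we have $\sum_jz_j\Lambda_j(e')^p=z_i(b\beta e)^p$. Independence gives $\Lambda_j(e')=\delta_{ij}b\beta e$ in $\mathbb L$, and \eqref{eq:transfer} gives the same equality in $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Let $\mathfrak p$ be a minimal prime of $\cA$ contained in $\ker\ev$. Let $Y\subseteq\P(V^*)$ be the closure of the image of $\operatorname{Spec}(\cA/\mathfrak p)$. It contains $Y_0$ and satisfies the required relations. Its dimension $n$ is at most $m$, and its function field $\kappa$ is the residue field at $\mathfrak p$. Note that $\beta\notin\mathfrak p$.

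The second identity in \eqref{eq:cartier} shows that $\sum z_ie_i^p=0$ implies $\beta e_i=0$ for all $i$. Hence, for the Artinian local ring $\mathcal O=\cA_{\mathfrak p}$, the map
\[ \mathcal O^\nu\longrightarrow\mathcal O,\qquad(e_i)\longmapsto\sum z_ie_i^p \]
is injective. It is $\mathcal O$-linear when $\mathcal O$ acts on the target through Frobenius. With this action the target has length $[\kappa:\kappa^p]\operatorname{length}(\mathcal O)$, and $[\kappa:\kappa^p]=p^n$. Comparing lengths gives $\nu\le p^n$.

Let $u(s)$ be the dimension of the image of $\cP_s$ in the domain $\cA/\mathfrak p$. The first identity in \eqref{eq:cartier} gives $u(s)\le p^nu(\lfloor s/p\rfloor+c')$. By induction,
\[ u(p^j+2c')\le p^{nj}u(1+2c')=O(p^{nj}d), \]
so $u(s)=O(s^nd)$ for all $s\ge1$. The Hilbert function of $Y$ in degree $s$ is at most $u(2s)$. Its leading term is $(\deg Y)s^n/n!$, so $\deg Y=O(d)$.
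\end{proof}

\section{Multiplicative structure on a surface}\label{sec:surface}
We now prove Theorem~\ref{thm:surface}. Except for $s_1$, constants may depend on both $K$ and $K'$. We may assume that $L_G^2>0$.

For nonempty $G'\subseteq G$, let $\cQ(G')$ be the set of curves $E$ such that $L_{G'}\cdot E>0$ and $v_E$ is nonconstant on $G'$. Suppose that $L_{G'}^2>0$. By (S3), an element $g\in G'$ is determined by the nonnegative integers $v_E(g)-\mu_{G'}(E)$ for $E\in\cQ(G')$. By (S1), their sum is at most $L_{G'}^2$. Thus
\begin{equation}\label{eq:count}
 |G'|\le\binom{L_{G'}^2+|\cQ(G')|}{|\cQ(G')|}.
\end{equation}

\subsection{Reduction to linearly many curves}
Send $g\in G$ to the vector with coordinates $v_E(g)-\mu_G(E)$, indexed by the curves with $L_G\cdot E>0$. This map is injective. Call its image $\mathcal S$. Then $|s\mathcal S|\le s^{KN}$ for $2\le s\le s_1$. If $s_1$ is large in terms of $K$, some $s<s_1$ has $|(s+1)\mathcal S|\le2^{N/2K}|s\mathcal S|$.

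For independent uniform elements $X\in\mathcal S$ and $Z\in s\mathcal S$, we get $H(X\mid X+Z)\ge N/2K$. By (S1), the coordinates of $X$ and $Z$, weighted by $L_G\cdot E$, sum to $L_G^2$ and $sL_G^2$. Apply Lemma~\ref{lem:popular} with a small constant $\eta$. The resulting set $S$ of curves has
\[ \sum_{E\in S}L_G\cdot E\le(s+1)L_G^2/\eta=O(N),\qquad H\bigl(X\mid(X_E)_{E\notin S}\bigr)\ge N/4K. \]
So there is $G_1\subseteq G$, with $|G_1|\ge2^{N/4K}$, on which all coordinates outside $S$ are constant. By (S4), every nonempty $G'\subseteq G_1$ satisfies
\begin{equation}\label{eq:weight}
 \sum_{E\in\cQ(G')}L_{G'}\cdot E\le\sum_{E\in S}L_G\cdot E+L_G^2=O(N).
\end{equation}

Put $\delta=1/8KK'$, and choose $G_2\subseteq G_1$ to maximize $\log|G_2|-\delta L_{G_2}^2$. Then $|G_2|\ge2^{N/8K}$. Write
\[ L=L_{G_2},\qquad\cQ=\cQ(G_2),\qquad W=\sum_{E\in\cQ}L\cdot E=O(N). \]
If $L^2=0$, the theorem holds with $G'=G_2$. We assume that $L^2>0$ and derive a contradiction. By (S3) and the hypothesis on spans, $L^2\gg N$.

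\subsection{The index theorem}
Let $\Gamma$ be the group generated by the ratios of elements of $G_2$, modulo constants. We write it additively. By (S3),
\[ |x|^2=\sum_{E\in\cQ}(L\cdot E)\,v_E(x)^2 \]
defines a Euclidean norm on $\Gamma_\R=\Gamma\otimes\R$. For $y\in\Gamma_\R$ with $v_E(y)=0$, let
\[ \|y\|_E=\tfrac12\sum_P|\ord_P(y|_E)|. \]
Here $P$ runs over the normalization of $E$, and $\ord_P$ is extended linearly. For $y\in\Gamma$ this is the degree of $y|_E$.

For $0<\kappa<1$, call $E\in\cQ$ \emph{$\kappa$-active} if there are $u_E,y_E\in\Gamma_\R$ of norm less than $1$ with
\[ v_E(u_E)<-\kappa,\qquad v_E(y_E)=0,\qquad\|y_E\|_E>\kappa. \]

\begin{lemma}\label{lem:active}
For fixed $\kappa$ and large $N$, at most $\kappa N$ curves are $\kappa$-active.
\end{lemma}
\begin{proof}
Suppose that there are more. We may take all $u_E,y_E$ in $\Gamma\otimes\mathbb Q$. For $E\in\cQ$ and active $E'$, put
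\[ a(E,E')=\max\{|v_E(u_{E'})|,\ |v_E(u_{E'}+y_{E'})|\},\qquad\text{so that}\quad\sum_{E\in\cQ}(L\cdot E)\,a(E,E')^2\le5. \]
Each $E'$ has at most $5/\kappa^2$ curves $E$ with $a(E,E')>\kappa$. By Tur\'an's theorem, there is a set $T$ of at least $\kappa^3N/11$ active curves such that $a(E,E')\le\kappa$ for all distinct $E,E'\in T$.

Given $T'\subseteq T$, consider the vectors $0$, $u_E$, and $u_E+y_E$ for $E\in T'$. Multiply them by a common denominator $\ell$ to obtain a set $G^*$ of functions, and put $M=L_{G^*}/\ell$. At $E\in T'$, both vectors belonging to $E$ attain the minimal valuation. So (S2) gives $M\cdot E>\kappa$. Applying (S1) with $g=1$, we obtain
\begin{equation}\label{eq:M}
 M^2\ge\kappa^2|T'|,\qquad L\cdot M\le\sum_{E\in\cQ}(L\cdot E)\max_{E'\in T'}a(E,E').
\end{equation}

Fix a small $\xi>0$. The intervals $(\xi^{2i+1},\xi^{2i-1}]$ with $1\le i\le\lceil\xi^{-2}\rceil$ are disjoint. So for some $\eta=\xi^{4i}$ in this range, the terms with $\xi\sqrt\eta<a(E,E')\le\sqrt\eta/\xi$ contribute at most $5\xi^2|T|$ to
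\[ \sum_{E'\in T}\sum_{E\in\cQ}(L\cdot E)\,a(E,E')^2\le5|T|. \]
Put each curve of $T$ into $T'$ independently with probability $\eta$. Bound each maximum in \eqref{eq:M} by $\xi\sqrt\eta$ plus the sum of its terms exceeding $\xi\sqrt\eta$. This gives
\[ \E[L\cdot M]\le\xi\sqrt\eta\,W+\eta\Bigl(\frac{5\xi^2|T|}{\xi\sqrt\eta}+\frac{5|T|}{\sqrt\eta/\xi}\Bigr)\le11\xi\sqrt\eta\,W. \]
For large $N$, some choice therefore has $|T'|\ge\eta|T|/2$ and $L\cdot M\le22\xi\sqrt\eta\,W$. The Hodge index inequality now gives
\[ \tfrac12L^2\kappa^2\eta|T|\le(22\xi)^2\eta W^2. \]
The factor $\eta$ cancels. Since $L^2\gg N$, $|T|\ge\kappa^3N/11$, and $W=O(N)$, this fails when $\xi$ is small in terms of $\kappa,K,K'$.
\end{proof}

\subsection{Removing the inactive curves}
\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Fix a small $\eps>0$. We will choose $\tau$ large, then $\rho$ large, then $\kappa$ small, all independently of $N$.

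For $g\in G_2$, the nonnegative coordinates $v_E(g)-\mu_{G_2}(E)$, with $E\in\cQ$, have weighted sum at most $K'N$. So at most $K'N/\tau$ of them exceed $\tau$. For large $\tau$, there are at most $2^{\eps N}$ possibilities for the positions and values of these large coordinates. Fixing them gives $G'\subseteq G_2$ with $|G'|\ge2^{-\eps N}|G_2|$. Any ratio of two elements of $G'$ has squared norm at most $2\tau K'N$.

Divide by one element to regard $G'$ as a subset of $\Gamma_\R$. Let $X$ be uniform on $G'$, and form $\Theta$ as in \eqref{eq:gauss}, with $\rho$ so large that $I(X;\Theta)\le\eps N$. Let $X'$ be a conditionally independent copy of $X$ given $\Theta$. Then $\E\,\phi(X-X')^2\le2\rho^2|\phi|^2$ for every linear form $\phi$.

For each $E\in\cQ$ that is not $\kappa$-active, we define labels on $G'$. There are two cases.

\emph{Case 1: the form $v_E$ has norm at most $\kappa$.} Label each $g$ by $v_E(g)$. The labels of $X$ and $X'$ differ with probability at most $2\rho^2\kappa^2$.

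\emph{Case 2: otherwise.} Then $\|y\|_E\le\kappa|y|$ on $\ker v_E$. Label only the elements of $G'\cap(G_2)_E$, giving two of them the same label exactly when their ratio is constant on $E$. Take independent random signs $\epsilon_P$, and consider the form $\phi(y)=\sum_P\epsilon_P\ord_P(y|_E)$ on $\ker v_E$. It has norm at most $2\kappa$, and we extend it to $\Gamma_\R$ with the same norm. If $y\in\Gamma\cap\ker v_E$ is nonconstant on $E$, the mean of $\phi(y)^2$ over the signs is at least $2$. So $X$ and $X'$ both have labels, and different ones, with probability at most $4\rho^2\kappa^2$.

In either case, call $E$ \emph{bad} if $X$ has a label other than the most likely one given $\Theta$. Suppose that the conditional label probabilities are $p_1\ge p_2\ge\cdots$, with sum $p_*$. Two copies have different labels with conditional probability $\sum_ip_i(p_*-p_i)\ge(p_*-p_1)^2$. Hence $E$ is bad with probability at most $2\rho\kappa$.

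Choose $\kappa\le\eps$ so small that the set $\mathcal B$ of bad curves has $H(\mathcal B)\le\eps N$ and $\E|\mathcal B|\le\eps N/4$. Then $H(X\mid\Theta,\mathcal B)\ge\log|G'|-2\eps N$. By Markov's inequality, some value of $(\Theta,\mathcal B)$ has $|\mathcal B|\le\eps N$ and leaves $X$ with a conditional support $G_3$ satisfying
\[ |G_3|\ge2^{-5\eps N}|G_2|. \]
The choice of $G_2$ gives $L^2-L_{G_3}^2\le5\eps N/\delta$. In particular, $L_{G_3}^2>0$ if $\eps$ is small.

Now consider $E\in\cQ(G_3)$. By (S4), at most $5\eps N/\delta$ such curves have $\mu_{G_3}(E)>\mu_{G_2}(E)$, and all the others belong to $\cQ$. Suppose that one of the others is neither active nor in $\mathcal B$. In Case~1, $v_E$ is constant on $G_3$. In Case~2, (S2) gives $L_{G_3}\cdot E=0$. Both conclusions contradict $E\in\cQ(G_3)$. Lemma~\ref{lem:active} therefore yields
\[ |\cQ(G_3)|\le(2+5/\delta)\eps N. \]
For small $\eps$, \eqref{eq:count} now gives $|G_3|<2^{N/16K}$, while $|G_3|\ge2^{N/8K-5\eps N}$. This is the required contradiction.
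\end{proof}

\section{Proof of the main theorems}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Constants depend only on $q$ and $K$. Take $G$ and $S$ from Proposition~\ref{prop:span}. Losing a factor of at most $q-1$, we may assume that the elements of $G$ are pairwise nonproportional and that still $1\in G$. Property (ii) gives $|G^{(s)}|\le s^{O(N)}$ for all $s\ge2$.

Let $\kk=\overline{\F}_q$, and let $V$ be the span of $G$ in the field $\kk F$. Linear independence over $\F_q$ persists over $\kk$. So each $G'\subseteq G$ spans a space of dimension at least $\log|G'|/\log q$. Consequently $\dim V\asymp N$ and $\dim V^2=O(N)$.

These bounds fix the first constant in Theorem~\ref{thm:surface}, and hence $s_1$. Theorem~\ref{thm:extend} then places the curve $Y_0$ defined by $V$ in a variety $Y$ of bounded dimension and degree $O(N)$. We claim that some $G'\subseteq G$ with $|G'|\ge2^{\Omega(N)}$ maps $Y$ onto a curve $Y'$ of degree $O(N)$. If $\dim Y=1$, take $G'=G$.

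Otherwise, intersect $Y$ with $\dim Y-2$ general quadrics. By Bertini's theorem \cite{Jouanolou}, this gives an integral surface $\Sigma$ of degree $O(N)$. It lies in no hyperplane, because at each step the quadric section has twice the degree of a hyperplane section. The elements of $G$ thus have the same linear relations on $\Sigma$ as in $\kk F$, and their multiplicative relations of length at most $s_1$ hold on $\Sigma$.

Theorem~\ref{thm:surface} gives a set $G'$ of the required size mapping $\Sigma$ onto a curve $Y'$. A general complete intersection surface has two-dimensional image under any given rational map whose image on $Y$ has dimension at least two. There are only finitely many subsets of $G$, so we may assume this for all of them. Hence $G'$ also maps $Y$ onto $Y'$. A general member of the linear system defined by $G'$ on $\Sigma$ consists of $\deg Y'$ fibers. Each has positive intersection with $L_G$, by the index theorem. So $\deg Y'\le L_G\cdot L_{G'}\le L_G^2=O(N)$, which proves the claim.

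The image of $Y_0$ under $G'$ is not a point, so it is also $Y'$. Let $F_0\subseteq F$ be generated over $\F_q$ by the ratios of elements of $G'$. Then $\kk F_0$ is the function field of $Y'$, and each ratio has degree at most $C_4N$ in $F_0$, for a constant $C_4$.

Modulo constants, the ratios generate a group of rank $r\le|S|=O(N)$. Choose $r$ places of $F_0$, of degrees $d_1,\dots,d_r$, whose valuations are jointly injective on this group. The valuation vector $(x_i)$ of a ratio satisfies $\sum d_i|x_i|\le2C_4N$. For every $\tau>0$, it follows that
\[ |G'|\le2^{2\tau C_4N}\prod_{i=1}^r\frac{1+2^{-\tau d_i}}{1-2^{-\tau d_i}}. \]
Choose the constant $\tau$ so that the first factor is at most $|G'|^{1/3}$. Then choose $C$ so that the factors with $d_i>C$ contribute at most $|G'|^{1/3}$. Each remaining factor is bounded, so $\Omega(N)$ of the places have degree at most $C$. Enlarging $C$ finishes the proof.
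\end{proof}

By L\"uroth's theorem, every subfield $\F_q\subsetneq F_0\subseteq\F_q(t)$ is rational. It therefore has only $O_{q,C}(1)$ places of degree at most $C$. Hence
\begin{equation}\label{eq:none}
 \text{the hypotheses of Theorem~\ref{thm:inverse} cannot hold in $\F_q(t)$ once $N\ge N_0(q,K)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=\log|A|$, and suppose that $|kA|$ and $|A^{(k)}|$ are both at most $|A|^{k-\eps}$. Then there are $1\le i,j<k$ such that $B=iA$ and $D=A^{(j)}$ satisfy
\[ |A+B|\le2^{-\eps N/k}|A||B|,\qquad|AD|\le2^{-\eps N/k}|A||D|. \]
These sets have size at most $2^{kN}$, and $\omega\le kKN$ on $D$. Since $H(XZ)\le\log|AD|$, this contradicts \eqref{eq:none} for large $N$.
\end{proof}

\subsection{The entropic theorem}
We need two further results. The first is Park's theorem on moderate doubling \cite[Theorem 1.1]{Park}, which belongs to the line of work following the proof of Marton's conjecture \cite{GGMT}. For every $\eps>0$ there is $C(\eps)$ such that, for i.i.d.\ $Y,Y'$ in any space $\F_2^n$, some subspace $U$ satisfies
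\begin{equation}\label{eq:park}
 \dim U\le C(\eps)H(Y),\qquad H(Y\bmod U)\le(1+\eps)\bigl(H(Y+Y')-H(Y)\bigr).
\end{equation}
The second is Li's uniformization lemma \cite[Section 2.3]{Li}. A finitely supported $X$ can be coupled with a label $L$ so that $X$ is uniform given $L$, and $H(X\mid L)\ge H(X)-\log(1+H(X))-O(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:entropic}]
Write $H=H(X)$, fix $\eps>0$, and put $\delta=\eps/C(\eps)$. In the $\F_2$-span of the support, choose a subspace $U$ maximizing $H(X\mid X\bmod U)-\delta\dim U$. Then $\dim U\le H/\delta$. Let bars denote reduction modulo $U$.

Apply \eqref{eq:park} to $\bar X$. By maximality, the further quotient lowers the entropy of $\bar X$ by at most $\delta C(\eps)H=\eps H$. It follows that
\begin{equation}\label{eq:sidon}
 H(\bar X,\bar X'\mid\bar X+\bar X')=2H(\bar X)-H(\bar X+\bar X')\le2\eps H.
\end{equation}

Split each uniform piece of $X$ in two. Its \emph{additive} part consists of the elements whose coset modulo $U$ contains at least $2^{\eps H}$ elements of the piece. Let $L$ be the refined label, let $n_L$ be the logarithm of the size of its part, and let $(X',L')$ be an independent copy of $(X,L)$. Then $H-O(\log H)\le\E n_L\le H$. Let $w$ be the probability that the part is additive. Write $\E n_L=H_1+H_2$, where $H_1$ is the contribution of additive parts.

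Condition on $L,L',\bar X,\bar X'$ and $X+X'$. The remaining entropy of $(X,X')$ is at most $n_L$, and it is at most $\eps H$ unless both parts are additive. Together with \eqref{eq:sidon}, this gives
\[ 2H-H(X+X')\le wH_1+3\eps H+O(\log H). \]

Now condition on $L,L'$ and $XX'$. The remaining entropy is at most $\min\{n_L,n_{L'}\}$. Since $\P(n_L>H/\eps)\le\eps$, the pairs with $\max\{n_L,n_{L'}\}>H/\eps$ contribute at most $2\eps H$. An additive part $A$ has $|A+U|\le2^{-\eps H}|A||U|$. So we may apply \eqref{eq:none} with $N=H$, $B=U$, and $D$ the other part. For large $H$, it shows that every remaining pair with an additive member has conditional entropy at most $\eps H$. Hence
\[ 2H-H(XX')\le(1-w)H_2+3\eps H+O(\log H). \]
The lower bound follows, because
\[ \min\{wH_1,(1-w)H_2\}\le\sqrt{w(1-w)H_1H_2}\le H/4. \]

For optimality, let $X$ be uniform on the nonzero polynomials in $\F_2[t]$ of degree less than $n$ with probability $\frac12$, and uniform on $\{t^i:0\le i<2^n\}$ otherwise. Then $H(X)=n+O(1)$ and $\omega(X)=o(n)$. With probability $\frac14$ the sum lies in a fixed set of size $2^n$. With probability $\frac14$ the product lies in a fixed set of size $2^{n+1}$. Both entropies are therefore at most $\frac14n+\frac34\cdot2n+O(1)=\frac74H(X)+O(1)$.
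\end{proof}

\section{Open problems}\label{sec:open}
The main problem left open is to remove the hypothesis on $\omega$, which would prove the Erd\H os--Szemer\'edi conjecture for all of $\F_q[t]$. The hypothesis serves only to confine the multiplicative structure to $O(N)$ places. Lemmas~\ref{lem:jet} and~\ref{lem:val} hold at every place, and Theorems~\ref{thm:extend} and~\ref{thm:surface} do not refer to the places of $F$. It would suffice to produce, without this hypothesis, a set $G$ with $2^{\Omega(N)}$ elements that generates a group of rank $O(N)$ and has $|G^{(s)}|\le s^{O(N)}$ and $\dim\Span G^{(2)}=O(N)$.

For the integers, the argument at a single place carries over to each prime. The geometric steps need arithmetic replacements. Theorem~\ref{thm:extend} would have to bound a height as well as a degree, without the use of Frobenius, and Theorem~\ref{thm:surface} would have to hold on an arithmetic surface.

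We expect $\frac74$ to be the optimal entropic coefficient for all laws on $\Z\setminus\{0\}$, and on $\F_q[t]\setminus\{0\}$ for every $q$. The restriction to even $q$ in Theorem~\ref{thm:entropic} comes only from \eqref{eq:park}.

\end{document}
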